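\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Asymptotic comparison and sign-changing solutions]{An asymptotic comparison principle for the porous medium equation and applications to sign-changing solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sign-changing solutions of the porous medium equation in a bounded set of any dimension, with no restriction on the energy. We show that two ordered solutions either have ordered limit profiles, or have the same limit profiles, all of them stable. It follows that, for generic initial data, every limit profile is a stable solution of the Lane-Emden equation. We then determine the generic behaviour completely in a ball, for every exponent, and in every smooth set, for exponents close to the linear one. In these cases the bounded data are divided by a Lipschitz hypersurface: above it solutions become positive in finite time, below it they become negative. In planar convex sets, we prove that generic limit profiles never have exactly two nodal domains.
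\end{abstract}

\maketitle

\section{Introduction}

\subsection{The porous medium equation}
Throughout the paper $\Omega\subset\mathbb{R}^N$ is an open bounded connected set of class $C^{1,1}$ and
\[
1<q<2,\qquad \beta(r)=|r|^{q-2}\,r,\qquad \alpha=\frac{q-1}{2-q}.
\]
For $f\in L^1(\Omega)$ we consider the problem
\begin{equation}\label{PME}
\partial_t\beta(u)=\Delta u\ \mbox{ in }(0,\infty)\times\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,\qquad \beta(u(0))=f.
\end{equation}
In the unknown $\beta(u)$, this is the porous medium equation with exponent $m=1/(q-1)$. The rescaled function
\[
v_f(s,x)=\left(\frac{t}{\alpha}\right)^{\frac{1}{2-q}}u(t,x),\qquad s=\alpha\,\log t,
\]
solves
\begin{equation}\label{R}
\partial_s\beta(v)=\Delta v+\beta(v).
\end{equation}
We call {\it equilibria} the stationary states of \eqref{R}, i.e. the solutions of the Lane-Emden equation
\begin{equation}\label{LE}
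-\Delta U=|U|^{q-2}\,U,\qquad U\in W^{1,2}_0(\Omega).
\end{equation}
There is exactly one positive equilibrium $w$, and every equilibrium satisfies $|U|\le w$, see \cite[Section 4]{BPZ}. We denote by $\omega(f)$ the set of {\it limit profiles}, i.e. the limit points of $v_f(s)$ in $C(\overline\Omega)$ as $s\to+\infty$.

If $f\ge 0$ and $f\not\equiv0$, then $\omega(f)=\{w\}$. This is due to Aronson and Peletier \cite{AP}, see also \cite{Va} and, for the doubly nonlinear equation, \cite{SV}. Brasco, Prinari and Zagati observe in \cite{BPZ} that no comparable description is available when $f$ changes sign. Limit profiles are still equilibria, but there are infinitely many of these. Brasco and Volzone \cite{BV} proved convergence to $w$ or $-w$ when the initial energy lies below that of all the other equilibria. Our aim is to describe what happens for most data, whatever their energy.

\subsection{Main results}
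We say that an equilibrium $U$ is {\it stable} if
\begin{equation}\label{stable}
(q-1)\int_\Omega|U|^{q-2}\,\psi^2\,dx\le\int_\Omega|\nabla\psi|^2\,dx,\qquad\mbox{ for every }\psi\in C^\infty_0(\Omega),
\end{equation}
and {\it unstable} otherwise. Here $|U|^{q-2}=+\infty$ where $U=0$. A set of functions is {\it unordered} if it contains no two distinct elements with $f\le g$. A property holds for {\it generic} $f$ if it holds outside a countable union of unordered subsets of $L^1(\Omega)$. Such a union meets every strictly increasing family of data in a countable set, and its intersection with $L^\infty(\Omega)$ is meagre in $L^\infty(\Omega)$.

Our main tool is an asymptotic comparison principle (Theorem \ref{thm:comparison}). From it we obtain:
\begin{itemize}
\item for generic $f$, in every dimension and for every $q$, all limit profiles are stable (Theorem \ref{thm:generic});
\item for generic $f$, the limit profile is unique as soon as $W^{1,2}_0(\Omega)$ embeds compactly in $L^2(\Omega;|U|^{q-2}dx)$ for one $U\in\omega(f)$ (Theorem \ref{thm:generic});
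\item a threshold theorem, when $\Omega$ is a ball or when $q>q_0(\Omega)$: outside a single closed unordered set of data, the solution has constant sign after a finite time, and $v_f/w$ converges uniformly to $1$ or $-1$ with error $O(1/t)$ (Theorem \ref{thm:threshold});
\item if $\Omega$ is planar and convex, no equilibrium with exactly two nodal domains is stable, thus none is a limit profile for generic $f$ (Theorem \ref{thm:planar}).
\end{itemize}

\subsection{Some comments}
The scheme ``dichotomy for limit sets, then generic stability'' comes from the theory of strongly monotone semiflows of Hirsch \cite{Hi}, Matano \cite{Ma}, Pol\'a\v{c}ik \cite{Po}, and Smith and Thieme \cite{ST}. Its usual hypotheses are not available for \eqref{PME}. Finite speed of propagation prevents a strong comparison principle, and the linearized equation degenerates on the nodal set. We work instead with the potential $(-\Delta)^{-1}\beta(v)$, which solves the so-called dual equation (see \cite{VaB}), and with a barrier that controls $v$ relative to the distance from the boundary. We never differentiate the flow with respect to the datum and we use no regularity of the nodal set.

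Generic convergence to $\pm w$ should not be expected in every set: in dumbbell domains the energy of \eqref{LE} can have sign-changing local minimizers, see \cite{BMPTW}. The choice of the center of dilation in Theorem \ref{thm:planar} is borrowed from Lin's work \cite{Lin} on the superlinear equation.

Our results fall short of a complete picture in three respects. We treat the Laplacian only, not the $p-$Laplacian. For general $\Omega$ and $q$, we do not exclude that a generic solution approaches a continuum of stable equilibria, each with a non-compact embedding. Finally, we do not decide whether a convex set can carry a stable sign-changing equilibrium.

\subsection{Plan of the paper}
Section \ref{sec:2} collects known results and two lemmas on stable equilibria. Section \ref{sec:3} contains the estimates on the flow. In Section \ref{sec:4} we prove the comparison principle and generic stability. Section \ref{sec:5} identifies the limit profiles in particular sets.

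\section{Preliminaries}\label{sec:2}

\subsection{Notation}
We write $G=(-\Delta)^{-1}$ for the Dirichlet Green operator and set $\zeta=G1$. If $g\in L^\infty(\Omega)$, then $Gg\in W^{2,r}(\Omega)$ for every $r<\infty$ and $|Gg|\le\|g\|_\infty\,\zeta$. We also need the classical bound
\begin{equation}\label{hopf}
Gg\ge c\left(\int_\Omega g\,\zeta\,dx\right)\zeta,\qquad\mbox{ for } g\ge0.
\end{equation}
To see this, fix a ball $B$ whose triple is contained in $\Omega$. By Hopf's Lemma, $G1_B\ge c\,\zeta$. The mean value inequality gives $Gg\ge c\int_BGg\,dx=c\int_\Omega g\,G1_B\,dx$ on $B$. One then compares $Gg$ with a multiple of $G1_B$ outside $B$.

In particular, $w$ is comparable to $\zeta$. Moreover, if $U\le V$ are distinct equilibria, then
\begin{equation}\label{gap}
V-U=G(\beta(V)-\beta(U))\ge c\,\zeta,\qquad\mbox{ for some }c>0.
\end{equation}

\subsection{Weak solutions}
We use the following known facts.
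\begin{enumerate}
\item[(A)] For an initial datum in $L^1(\Omega)$ and a bounded source $F$, the equation $\partial_t\beta(z)=\Delta z+F$ with zero boundary values has a unique semigroup solution, with $\beta(z)$ continuous in $L^1(\Omega)$. For bounded data, it is the unique bounded weak energy solution. It is non-decreasing with respect to the datum and to $F$. For fixed $F$, the map $\beta(z(0))\mapsto\beta(z(t))$ is a contraction in $L^1(\Omega)$. See \cite[Chapters 5 and 6]{VaB}.
\item[(B)] We have the universal bound $|v_f(s)|\le w$ for every $s\in\mathbb{R}$. See \cite{Va} for non-negative data; the general case follows by comparison with the data $\pm|f|$.
\item[(C)] Bounded weak energy solutions of $\partial_t\beta(u)=\Delta u$, of any sign, have an interior modulus of continuity depending only on $N$, $q$, their supremum and the distance from the parabolic boundary. See \cite{DB} and \cite[Chapter 7]{VaB}.
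\item[(D)] The dissipation is finite: $\partial_s(|v_f|^{\frac{q-2}{2}}\,v_f)\in L^2((0,\infty)\times\Omega)$. This follows from the energy inequality for the rescaled equation, see \cite{BV}.
\end{enumerate}
By (B), (C) and the scale invariance of \eqref{PME}, the functions $v_f$ are equicontinuous on $\mathbb{R}\times\overline\Omega$. Thus $\omega(f)$ is non-empty, compact and connected in $C(\overline\Omega)$. By (A), the map $f\mapsto v_f(s)$ is continuous from $L^1(\Omega)$ to $C(\overline\Omega)$. Equicontinuity and (D) also give
\begin{equation}\label{delta}
\delta(s):=\sup_{s_1,s_2\in[s-1,s]}\|\beta(v_f(s_1))-\beta(v_f(s_2))\|_\infty\longrightarrow0,\qquad\mbox{ as }s\to+\infty.
\end{equation}
The {\it potential} of a solution $v$ of \eqref{R} is $P=G\beta(v)$. By applying $G$ to \eqref{R}, we see that $P$ is $C^1$ in time and
\begin{equation}\label{dual}
\partial_sP=P-v,\qquad |\partial_sP|\le2\,w\le C\,\zeta.
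\end{equation}

\subsection{Stable equilibria}
If $U$ is stable, then $U\ne0$ almost everywhere and $|U|^{q-2}\in L^1_{\rm loc}(\Omega)$. By Fatou's Lemma, \eqref{stable} holds for every $\psi\in W^{1,2}_0(\Omega)$.

\begin{lemma}\label{lm:null}
Let $U$ be stable. If a non-negative $\psi\in W^{1,2}_0(\Omega)$ gives equality in \eqref{stable}, then either $\psi\equiv0$ or $\psi>0$ almost everywhere.
\end{lemma}
\begin{proof}
The function $\psi$ minimizes the difference of the two sides of \eqref{stable}. Hence $-\Delta\psi=(q-1)\,|U|^{q-2}\,\psi\ge0$, and the strong minimum principle applies.
\end{proof}

\begin{defn}
A stable equilibrium $U$ is {\it regular} if the embedding $W^{1,2}_0(\Omega)\hookrightarrow L^2(\Omega;|U|^{q-2}dx)$ is compact.
\end{defn}

\begin{lemma}\label{lm:regular}
Let $U$ be a regular stable equilibrium. Every equilibrium $V$ sufficiently close to $U$ in $C(\overline\Omega)$ satisfies $V\le U$ or $V\ge U$.
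\end{lemma}
\begin{proof}
Suppose that $V_n\to U$ uniformly and that $z_n=V_n-U$ changes sign. We have $-\Delta z_n=a_n\,|U|^{q-2}\,z_n$, where
\[
a_n=A\left(\frac{V_n}{U}\right),\qquad A(r)=\frac{\beta(r)-1}{r-1},\qquad A(1)=q-1.
\]
The function $A$ is bounded and continuous. Thus $a_n$ is bounded and converges to $q-1$ almost everywhere. Let $\psi_n^\pm$ be the positive and negative parts of $z_n$, normalized to have unit Dirichlet integral. Testing the equation gives
\[
\int_\Omega a_n\,|U|^{q-2}\,(\psi_n^\pm)^2\,dx=1.
\]
Along a subsequence, $\psi^\pm_n\to\psi^\pm$ weakly in $W^{1,2}_0(\Omega)$, almost everywhere, and strongly in the weighted space. Therefore
\[
(q-1)\int_\Omega|U|^{q-2}\,(\psi^\pm)^2\,dx=1\ge\int_\Omega|\nabla\psi^\pm|^2\,dx.
\]
By Lemma \ref{lm:null} both $\psi^+$ and $\psi^-$ are positive. This contradicts $\psi^+\psi^-=0$.
\end{proof}

\section{Some properties of the flow}\label{sec:3}

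In this section $v,v_1,v_2$ are rescaled solutions, or time translates of them, and $P,P_1,P_2$ are their potentials.

\begin{lemma}[Comparison of potentials]\label{lm:pot}
If $P_1(s_0)\le P_2(s_0)$, then $P_1(s)\le P_2(s)$ for every $s\ge s_0$.
\end{lemma}
\begin{proof}
Otherwise, for some $\varepsilon>0$ and $S>s_0$, the function $e^{-s}\,(P_1-P_2)-\varepsilon\,(s-s_0)$ has a positive maximum on $[s_0,S]\times\overline\Omega$. This is attained at a point $(s,x)$ with $s>s_0$ and $x\in\Omega$. The time derivative is non-negative there, so \eqref{dual} gives $v_2(s,x)>v_1(s,x)$. By continuity, $\Delta(P_1-P_2)(s,\cdot)=\beta(v_2)-\beta(v_1)$ is bounded below by a positive constant near $x$. This is impossible at a maximum point.
\end{proof}

The next estimate takes the place of $C^1$ regularity up to the boundary.

\begin{prop}[Relative estimate]\label{prop:rel}
With $\delta(s)$ as in \eqref{delta}, we have
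\[
|v(s)-P(s)|\le C\,\delta(s)^{q-1}\,\zeta,
\]
where $C=C(\Omega,q)$. Consequently, if $s_n\to+\infty$ and $v(s_n)\to U$ uniformly, then $U$ is an equilibrium and
\begin{equation}\label{rel}
\left\|\frac{v(s_n)-U}{\zeta}\right\|_\infty+\left\|\frac{P(s_n)-U}{\zeta}\right\|_\infty\longrightarrow0.
\end{equation}
\end{prop}
\begin{proof}
By symmetry, it is enough to bound $v(s)-P(s)$ from above. Write $\delta=\delta(s)$, which is bounded thanks to (B). On $[s-1,s]$ the potential oscillates by at most $\delta\,\zeta$. Integration of \eqref{dual} thus gives
\begin{equation}\label{mean}
\left|\int_{s-1}^sv(\sigma)\,d\sigma-P(s)\right|\le2\,\delta\,\zeta.
\end{equation}
If $\delta=0$ we are done. Otherwise, we introduce the time-independent source
\[
F=\beta(v(s))+\delta,\qquad\mbox{ so that }\qquad GF=P(s)+\delta\,\zeta.
\]
Since $\beta^{-1}$ is locally Lipschitz, $v$ oscillates by at most $C\delta$ on $[s-1,s]$. From \eqref{mean} and (B) we get
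\[
v(s-1)-GF\le\min\{\eta,\,K\zeta\},\qquad \eta=C\delta,
\]
with $C$ and $K$ depending only on $\Omega$ and $q$. The function
\[
\theta=2\,\eta\,\left(1-e^{-K\zeta/\eta}\right)
\]
vanishes on $\partial\Omega$ and satisfies $\min\{\eta,K\zeta\}\le\theta\le2\,\eta$. Moreover, $-\Delta\theta$ is bounded and non-negative.

Let $z$ solve $\partial_\sigma\beta(z)=\Delta z+F$ for $\sigma>s-1$, with $z(s-1)=GF+\theta$. The functions $GF$ and $GF+\theta$ are stationary solutions, with sources $F$ and $F-\Delta\theta\ge F$. By (A),
\[
GF\le z\le GF+\theta=z(s-1).
\]
By comparing $z$ with its time translates, we deduce that $z$ is non-increasing in time. We also have $v\le z$ on $[s-1,s]$, since $v(s-1)\le z(s-1)$ and $\beta(v)\le F$. We now apply $G$ to the equation for $z$ and integrate in time. This yields
\[
v(s)\le z(s)\le\int_{s-1}^sz(\sigma)\,d\sigma=GF+G\big(\beta(z(s-1))-\beta(z(s))\big)\le P(s)+\big(\delta+2\,(2\,\eta)^{q-1}\big)\,\zeta,
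\]
where we used $|\beta(a)-\beta(b)|\le2\,|a-b|^{q-1}$. This is the claimed estimate.

If $v(s_n)\to U$ uniformly, then $(P(s_n)-G\beta(U))/\zeta\to0$ uniformly. The estimate and \eqref{delta} give $U=G\beta(U)$ and \eqref{rel}.
\end{proof}

\begin{cor}\label{cor:trap}
Let $U\in\omega(f)$ and let $W\ne U$ be an equilibrium. If $U\le W$, then every element of $\omega(f)$ lies below $W$. If $U\ge W$, then every element lies above $W$. Moreover, $\omega(f)$ is unordered.
\end{cor}
\begin{proof}
Let $U\le W$. By \eqref{gap} and \eqref{rel}, we have $v_f(s)\le W$ for some $s$. Since $W$ corresponds to a separable solution of \eqref{PME}, the inequality persists by (A). The case $U\ge W$ is symmetric.

Suppose now that $U\le V$ are distinct elements of $\omega(f)$. By the first part, every $W\in\omega(f)$ satisfies $U\le W\le V$. If $W\ne U$, the first part also gives $V\le W$. Thus $\omega(f)=\{U,V\}$, which is not connected.
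\end{proof}

\begin{lemma}[Growth near unstable equilibria]\label{lm:growth}
Let $U$ be an unstable equilibrium. There exist $\varepsilon,\kappa>0$ and a bounded function $\chi>0$ with the following property. If $v_1\le v_2$ and $\|v_i(s)-U\|_\infty<\varepsilon$ for $i=1,2$ on some time interval, then
\[
M(s):=\int_\Omega(P_2(s)-P_1(s))\,\chi\,dx\qquad\mbox{ satisfies }\qquad M'\ge\kappa\,M
\]
on that interval.
\end{lemma}
\begin{proof}
Set $a=(q-1)\,(|U|+\varepsilon)^{q-2}$. By monotone convergence, for small $\varepsilon$ the first Dirichlet eigenvalue $\mu$ of $-\Delta\psi=\mu\,a\,\psi$ is less than $1$. Let $\psi>0$ be an eigenfunction and take $\chi=\mu\,a\,\psi$, so that $G\chi=\psi$. Since $|v_i|\le|U|+\varepsilon$, we have $\beta(v_2)-\beta(v_1)\ge a\,(v_2-v_1)$. Hence
\[
\int_\Omega(v_2-v_1)\,\chi\,dx\le\mu\int_\Omega(\beta(v_2)-\beta(v_1))\,\psi\,dx=\mu\,M.
\]
By \eqref{dual}, we get $M'\ge(1-\mu)\,M$.
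\end{proof}

\section{An asymptotic comparison principle}\label{sec:4}

We first check that ordered solutions never merge.

\begin{lemma}\label{lm:nomerge}
Let $f\le g$ and $f\ne g$. For every $s\in\mathbb{R}$ there is $c>0$ such that the potentials of $v_f$ and $v_g$ satisfy $P_g(s)-P_f(s)\ge c\,\zeta$.
\end{lemma}
\begin{proof}
Let $\lambda_1$ and $\varphi_1>0$ be the first Dirichlet eigenvalue and eigenfunction of $\Omega$. Set
\[
L(s)=\int_\Omega(\beta(v_g)-\beta(v_f))\,\varphi_1\,dx.
\]
By continuity at $t=0$, we have $L(s)>0$ for $s$ near $-\infty$. By (A) and (B), $0\le v_g-v_f\le C\,(\beta(v_g)-\beta(v_f))$. Thus $L'\ge(1-C\lambda_1)\,L$, and $L$ is always positive. We conclude by \eqref{hopf}.
\end{proof}

\begin{thm}[Asymptotic comparison principle]\label{thm:comparison}
Let $f,g\in L^1(\Omega)$ with $f\le g$ and $f\ne g$. Then at least one of the following holds:
\begin{itemize}
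\item[{\it (i)}] $U\le V$ for every $U\in\omega(f)$ and every $V\in\omega(g)$;
\item[{\it (ii)}] $\omega(f)=\omega(g)$, and all the elements of this set are stable.
\end{itemize}
\end{thm}
\begin{proof}
{\bf Case 1: $v_g-v_f$ does not converge uniformly to $0$.} Along some sequence of times, we obtain distinct limits $U_0\in\omega(f)$ and $V_0\in\omega(g)$ with $U_0\le V_0$. By Corollary \ref{cor:trap} applied to $g$, every $V\in\omega(g)$ lies above $U_0$. If $V\ne U_0$, the same corollary applied to $f$ shows that $V$ lies above all of $\omega(f)$. These $V$ are dense in $\omega(g)$, since this set is connected and contains $V_0\ne U_0$. Thus (i) holds.

\smallskip\noindent
{\bf Case 2: $v_g-v_f\to0$ uniformly.} Then $\omega(f)=\omega(g)$. The key observation is that the gap $Z=P_g-P_f$ controls the speed of the orbit. By Lemma \ref{lm:nomerge} and \eqref{dual}, we can fix $0<h<1$ so small that
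\[
P_f(h)\le P_g(0)\qquad\mbox{ and }\qquad P_f(0)\le P_g(h).
\]
By Lemma \ref{lm:pot}, these inequalities propagate in time. Therefore
\begin{equation}\label{speed}
-Z(s+h)\le P_f(s+h)-P_f(s)\le Z(s),\qquad\mbox{ for every }s\ge0.
\end{equation}
Suppose that $v_f(s_n)\to U$ with $s_n\to+\infty$ and $U$ unstable. Take $\varepsilon,\kappa,\chi$ from Lemma \ref{lm:growth} and set $M=\int_\Omega Z\chi\,dx$. Then $M>0$ and $M(s)\to0$. For large $n$, let $\sigma_n$ be the first time after $s_n$ at which
\[
\|v_f(\sigma_n)-U\|_\infty=\frac{\varepsilon}{2}.
\]
Until that time both solutions are $\varepsilon-$close to $U$, so $M'\ge\kappa M$. In particular $\sigma_n$ is finite, and
\[
M(s)\le e^{-\kappa\,(\sigma_n-s)}\,M(\sigma_n),\qquad\mbox{ for }s_n\le s\le\sigma_n.
\]
Let $k_n$ be the integer part of $(\sigma_n-s_n)/h$. By summing \eqref{speed}, we get
\[
\int_\Omega|P_f(s_n+k_nh)-P_f(s_n)|\,\chi\,dx\le2\sum_{j=0}^{k_n}M(s_n+jh)\le\frac{2\,M(\sigma_n)}{1-e^{-\kappa h}}\longrightarrow0.
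\]
By \eqref{delta}, we may replace $s_n+k_nh$ with $\sigma_n$ in this limit. Along a subsequence, $v_f(\sigma_n)\to V$ uniformly. By Proposition \ref{prop:rel}, $P_f(\sigma_n)\to V$ and $P_f(s_n)\to U$. Hence $V=U$, while $\|V-U\|_\infty=\varepsilon/2$. This contradiction proves (ii).
\end{proof}

\begin{thm}[Generic stability]\label{thm:generic}
For generic $f\in L^1(\Omega)$, every element of $\omega(f)$ is stable. Moreover, either $\omega(f)=\{U\}$, and then
\[
\lim_{t\to+\infty}\left\|\frac{(t/\alpha)^{\frac{1}{2-q}}\,u(t)-U}{w}\right\|_\infty=0,
\]
or $\omega(f)$ is an unordered continuum of stable equilibria, none of which is regular.
\end{thm}
\begin{proof}
Let $\mathcal{N}$ be the set of data having an unstable limit profile. We cover $\mathcal{N}$ by countably many unordered sets.

Let $D$ be a countable dense subset of $\Omega$. If $f\in\mathcal{N}$ has more than one limit profile, then for some $x\in D$ and $r\in\mathbb{Q}$ it belongs to
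\[
\mathcal{N}_{x,r}=\Big\{f\in\mathcal{N}\,:\,\min_{U\in\omega(f)}U(x)<r<\max_{U\in\omega(f)}U(x)\Big\}.
\]
Two elements of this set satisfy neither alternative of Theorem \ref{thm:comparison}. Thus $\mathcal{N}_{x,r}$ is unordered.

Next, attach to each unstable equilibrium the open ball of $C(\overline\Omega)$ given by Lemma \ref{lm:growth}. By separability, countably many of these balls $\mathcal{O}_j$ cover all unstable equilibria. If $f\in\mathcal{N}$ has a single limit profile, then for some $j$ it belongs to
\[
\mathcal{N}_j=\Big\{f\,:\,v_f(s)\in\mathcal{O}_j\mbox{ for all large }s\Big\}.
\]
If $\mathcal{N}_j$ contained two distinct ordered data, the bounded function $M$ would grow exponentially, by Lemmas \ref{lm:growth} and \ref{lm:nomerge}. Thus $\mathcal{N}_j$ is unordered as well.

Finally, let $f\notin\mathcal{N}$. If $\omega(f)$ is a single point, the stated convergence follows from \eqref{rel}. Otherwise $\omega(f)$ is connected and, by Corollary \ref{cor:trap}, unordered. Each of its elements is then a limit of equilibria not comparable with it. By Lemma \ref{lm:regular}, it is not regular.
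\end{proof}

\section{Applications}\label{sec:5}

\subsection{Constraints on stable equilibria}

\begin{lemma}\label{lm:size}
Every stable equilibrium $U$ satisfies $\|U\|_{L^q(\Omega)}\ge(q-1)^{\frac{1}{2-q}}\,\|w\|_{L^q(\Omega)}$.
\end{lemma}
\begin{proof}
Let $\phi=|U|/w$ and denote by $\langle\cdot\rangle$ the average with respect to $w^q\,dx$. The choice $\psi=w$ in \eqref{stable} gives $(q-1)\,\langle\phi^{q-2}\rangle\le1$. By Jensen's inequality, $\langle\phi^{q-2}\rangle\ge\langle\phi^q\rangle^{(q-2)/q}$. The claim follows.
\end{proof}

The next result uses the symmetries of \eqref{LE}. We denote by $\nu$ the outer normal.

\begin{prop}\label{prop:sym}
Let $U$ be a stable equilibrium.
\begin{itemize}
\item[{\it (i)}] If $\Omega$ is a ball and $N\ge2$, then $U$ is radial.
\item[{\it (ii)}] Let $X(x)=x-x_0$ for some $x_0\in\mathbb{R}^N$, or let $X$ be a non-zero constant vector. If $\langle X,\nu\rangle\,\partial_\nu U$ does not change sign on $\partial\Omega$, then $U=w$ or $U=-w$.
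\end{itemize}
\end{prop}
\begin{proof}
Set $\gamma=2/(2-q)$ and let $J$ be one of the functions
\[
x_i\,\partial_jU-x_j\,\partial_iU,\qquad\langle x-x_0,\nabla U\rangle-\gamma\,U,\qquad\langle b,\nabla U\rangle.
\]
Then $J\in W^{1,2}(\Omega)\cap C(\overline\Omega)$. Since $U\in C^1(\overline\Omega)$ and $|U|^{q-2}\in L^1_{\rm loc}(\Omega)$, the chain rule holds for $\beta(U)$ in $W^{1,1}_{\rm loc}(\Omega)$. By differentiating \eqref{LE}, we find
\[
-\Delta J=(q-1)\,|U|^{q-2}\,J
\]
in the sense of distributions.

We claim that if $J$ does not change sign on $\partial\Omega$, then it does not change sign in $\Omega$. Say $J\le0$ on $\partial\Omega$, so that $J_+\in W^{1,2}_0(\Omega)$. We test the equation with $(J-\varepsilon)_+$, which is bounded and compactly supported, and let $\varepsilon\to0$. By monotone convergence, $J_+$ gives equality in \eqref{stable}. The claim follows from Lemma \ref{lm:null}.

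For (i), center the ball at the origin. The first choice of $J$ vanishes on $\partial\Omega$ and has zero mean. By the claim it vanishes identically, for every $i,j$.

For (ii), the corresponding $J$ equals $\langle X,\nu\rangle\,\partial_\nu U$ on $\partial\Omega$. Up to replacing $U$ with $-U$, the claim gives $J\le0$ in $\Omega$. If $X=x-x_0$, then $|x-x_0|^{-\gamma}\,U$ is non-increasing along the rays from $x_0$. If $X$ is constant, then $U$ is non-increasing in the direction $X$. In both cases, we follow the field from a point of $\Omega$ until it reaches $\partial\Omega$, and obtain $U\ge0$. Since $U\not\equiv0$, we get $U=w$.
\end{proof}

\begin{prop}\label{prop:nostable}
The only stable equilibria are $w$ and $-w$ in each of the following cases:
\begin{itemize}
\item[{\it (a)}] $\Omega$ is a ball and $1<q<2$;
\item[{\it (b)}] $\Omega$ is arbitrary and $q_0<q<2$, for a suitable $q_0=q_0(\Omega)<2$.
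\end{itemize}
\end{prop}
\begin{proof}
The equilibria $\pm w$ are stable, since $w$ is a positive solution of $-\Delta\psi=w^{q-2}\,\psi$ and $q-1<1$. Let $U$ be any stable equilibrium.

In case (a) with $N\ge2$, the function $U$ is radial, so $\partial_\nu U$ is constant. We apply Proposition \ref{prop:sym} (ii) with $x_0$ the center. If $N=1$, we take for $x_0$ an endpoint.

For (b), suppose that $q_n\to2$ and that $U_n$ is a stable sign-changing equilibrium for the exponent $q_n$. Let $w_n$ be the positive equilibrium and set
\[
\widehat w_n=\frac{w_n}{\|w_n\|_\infty},\qquad\widehat U_n=\frac{U_n}{\|w_n\|_\infty},\qquad\mu_n=\|w_n\|_\infty^{q_n-2}.
\]
Both functions solve $-\Delta z=\mu_n\,|z|^{q_n-2}\,z$, and $|\widehat U_n|\le\widehat w_n\le1$. Since $-\Delta\widehat w_n\ge\mu_n\,\widehat w_n$, testing with $\varphi_1$ gives $\mu_n\le\lambda_1$. Along a subsequence, $\mu_n\to\mu$ and the two functions converge in $C^1(\overline\Omega)$ to solutions $\widehat w,\widehat U$ of $-\Delta z=\mu\,z$. As $\widehat w\ge0$ and $\|\widehat w\|_\infty=1$, we have $\mu=\lambda_1$ and $\widehat U=c\,\widehat w$. Lemma \ref{lm:size} gives $|c|\ge1/e$. By Hopf's Lemma and $C^1$ convergence, $U_n$ has constant sign for large $n$. This is a contradiction.
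\end{proof}

\subsection{A threshold theorem}

\begin{thm}\label{thm:threshold}
Assume that $\pm w$ are the only stable equilibria, as in the cases of Proposition \ref{prop:nostable}. Then $L^1(\Omega)$ is the disjoint union of two open sets $\mathcal{B}_+$, $\mathcal{B}_-$ and of a closed unordered set $\Sigma$, such that:
\begin{itemize}
\item[{\it (i)}] if $f\in\mathcal{B}_\pm$, there exist $t_0,T>0$ such that
\[
\left(\frac{\alpha}{t+t_0}\right)^{\frac{1}{2-q}}w\le\pm u(t)\le\left(\frac{\alpha}{t}\right)^{\frac{1}{2-q}}w,\qquad\mbox{ for every }t\ge T;
\]
\item[{\it (ii)}] there is a $1-$Lipschitz function $\tau^*:L^\infty(\Omega)\to\mathbb{R}$ such that, for $f\in L^\infty(\Omega)$ and $\tau\in\mathbb{R}$, the datum $f+\tau$ belongs to $\mathcal{B}_-$, $\Sigma$ or $\mathcal{B}_+$ according as $\tau<\tau^*(f)$, $\tau=\tau^*(f)$ or $\tau>\tau^*(f)$.
\end{itemize}
In particular, $\mathcal{B}_+\cup\mathcal{B}_-$ is open and dense in $L^1(\Omega)$.
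\end{thm}
\begin{proof}
We set $\mathcal{B}_\pm=\{f\,:\,\omega(f)=\{\pm w\}\}$ and let $\Sigma$ be the complement of their union. By (A) and (B), a datum lying above an element of $\mathcal{B}_+$ belongs to $\mathcal{B}_+$. We argue for $\mathcal{B}_+$ only, since $\mathcal{B}_-=-\mathcal{B}_+$.

For $t_0>0$, the function $(\alpha/(t+t_0))^{1/(2-q)}\,w$ solves the equation in \eqref{PME}. Its rescaling is $\vartheta(s)\,w$, with potential $\vartheta(s)^{q-1}\,w$, where
\[
\vartheta=\left(\frac{t}{t+t_0}\right)^{\frac{1}{2-q}}.
\]
Let $f\in\mathcal{B}_+$. By \eqref{rel}, for some $s_0$ both $v_f(s_0)$ and $P_f(s_0)$ lie above $w/2$. We choose $t_0$ so large that $\vartheta(s_0)^{q-1}\le1/4$. Then (i) follows from (A) and (B).

If $g$ is close to $f$ in $L^1(\Omega)$, then $v_g(s_0)$ is uniformly close to $v_f(s_0)$, and thus $P_g(s_0)\ge w/4$. Lemma \ref{lm:pot} gives $P_g(s)\ge\vartheta(s)^{q-1}\,w$ for $s\ge s_0$. Hence $\omega(g)=\{w\}$, and $\mathcal{B}_+$ is open.

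Suppose that $f\le g$ are distinct elements of $\Sigma$. By monotonicity, the whole segment joining them lies in $\Sigma$. By Theorem \ref{thm:generic}, some datum on this segment has only stable limit profiles. Its limit set is connected and contained in $\{w,-w\}$, so this datum is not in $\Sigma$. This contradiction shows that $\Sigma$ is unordered. In particular, $\Sigma$ has empty interior.

Finally, let $f$ be bounded. For large $\tau$, the datum $f+\tau$ lies above the initial value of one of the separable solutions above, so it belongs to $\mathcal{B}_+$. Likewise, it belongs to $\mathcal{B}_-$ for large $-\tau$. Since these sets are open and disjoint, the line $\tau\mapsto f+\tau$ meets $\Sigma$. It does so only once, at a value $\tau^*(f)$, and monotonicity gives the three cases of (ii). From $f\le g+\|f-g\|_\infty$ we get $\tau^*(g)\le\tau^*(f)+\|f-g\|_\infty$, which is the Lipschitz bound.
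\end{proof}

\subsection{Planar convex sets}

\begin{thm}\label{thm:planar}
Let $N=2$ and let $\Omega$ be convex. Every sign-changing equilibrium with exactly two nodal domains is unstable. Consequently, for generic $f$, either $v_f$ converges to $w$ or $-w$, or all its limit profiles have at least three nodal domains.
\end{thm}
\begin{proof}
Suppose that $U$ is stable and that $\{U>0\}$ and $\{U<0\}$ are non-empty and connected. Consider the relatively open sets
\[
\Gamma_\pm=\{x\in\partial\Omega\,:\,\pm\partial_\nu U(x)<0\}.
\]
Each point of $\Gamma_\pm$ is the endpoint of a segment contained in $\{\pm U>0\}$. Hence any two points of $\Gamma_+$ are joined by an arc in $\{U>0\}$, and similarly for $\Gamma_-$. By the Jordan curve theorem, no four points of $\partial\Omega$ belong alternately to $\Gamma_+$ and $\Gamma_-$.

We look for a field $X$ as in Proposition \ref{prop:sym} (ii), which will give a contradiction. If one of the sets $\Gamma_\pm$ is empty, we take $X=x-x_0$ with $x_0\in\Omega$. Otherwise, there are two points $a\ne b$ dividing $\partial\Omega$ into two arcs, one containing $\Gamma_+$ and the other $\Gamma_-$. It is enough to find $X$ with $\langle X,\nu\rangle\ge0$ on one arc and $\langle X,\nu\rangle\le0$ on the other. By convexity, the following choices work:
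\begin{itemize}
\item if the tangent lines at $a$ and $b$ meet at a single point $x_0$, take $X=x-x_0$;
\item if they are parallel and distinct, take $X$ constant and parallel to them;
\item if they coincide, one arc is a segment; take $X=x-x_0$ with $x_0$ on this segment.
\end{itemize}
This proves the first assertion.

For generic $f$, Theorem \ref{thm:generic} now shows that each limit profile is $\pm w$ or has at least three nodal domains. Since $\omega(f)$ is unordered and $\pm w$ are comparable with every equilibrium, a limit set containing $w$ or $-w$ is a single point. This concludes the proof.
\end{proof}

\end{document}
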